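\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Image}{\operatorname{im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SP}[3]{{\langle #2, #3\rangle}_{#1}}
\newcommand{\Lens}{{\mathcal S}}
\newcommand{\Weak}{{\mathcal W}}
\newcommand{\Field}{{\mathcal V}}
\newcommand{\In}{{\operatorname{in}}}
\newcommand{\Out}{{\operatorname{out}}}
\newcommand{\cOmega}{\overline{\Omega}}

\begin{document}
\title[Energy Flux and Travel Times]{Energy Flux and Travel Times in Elastodynamics with Residual Stress}
\author{Claude}
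\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{section:intro}

Let an elastic body fill a smoothly bounded domain
$\Omega\Subset\RR^3$ with outer unit normal $\nu$.
The body is described by its density $\rho>0$, its Lam\'e parameters
$\lambda,\mu>0$, and a symmetric, divergence free residual stress $R$,
all smooth on $\cOmega$.
A small displacement $u(t,x)$ adds to $R$ the stress
$$
\sigma(u)=\lambda(\nabla\cdot u)\Id+\mu(\nabla u+\nabla u^T)+\nabla u\,R,
\qquad (\nabla u)_{ij}=\partial_j u_i .
$$
The operator for elastodynamics and the boundary traction are
$$
Pu=-\rho\,\partial_t^2u+\nabla\cdot\sigma(u),
\qquad
Nu=\sigma(u)\nu|_{\RR\times\partial\Omega}.
$$
Our standing assumption is
\begin{equation}
\label{hyperbolicity}
\mu(x)|\xi|^2+R(x)\xi\cdot\xi>0
\quad\text{for $x\in\cOmega$, $\xi\in\RR^3\setminus 0$.}
\end{equation}
Then, for $f\in C_c^\infty(\RR\times\partial\Omega)^3$, exactly one solution of
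$Pu=0$ has boundary value $f$ and vanishes in the distant past.
The Dirichlet-to-Neumann map is $\Lambda f=Nu$.
(The total traction is $R\nu+\Lambda f$.
It determines $\Lambda$, since $R\nu$ is its value at $f=0$.)

Shear and compressional waves travel along the geodesics of
Riemannian metrics $g_S$ and $g_P$ whose duals are
$$
\SP{S}{\xi}{\xi}=\frac{\mu\,\xi\cdot\xi+R\xi\cdot\xi}{\rho},
\qquad
\SP{P}{\xi}{\xi}=\frac{(\lambda+2\mu)\,\xi\cdot\xi+R\xi\cdot\xi}{\rho}.
$$
A \emph{ray} of mode $m\in\{S,P\}$ is a null bicharacteristic of
$\tau^2-\SP{m}{\xi}{\xi}$ with $\tau\neq0$, parametrized by $t$.
Suppose a ray is over $\partial\Omega$ at two times $t^\In<t^\Out$.
Restricting its covectors at these times to the boundary we get
$\gamma^\In,\gamma^\Out\in T^*(\RR\times\partial\Omega)$.
The \emph{lens map} $\Lens_m$ is the set of the pairs
$(\gamma^\Out,\gamma^\In)$ for which the ray is transversal to the boundary
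at both times and is over $\Omega$ in between.

We give an elementary proof of the following theorem.

\begin{Theorem}
\label{thm:main}
Let $P^{(1)}$ and $P^{(2)}$ be operators for elastodynamics which
satisfy \eqref{hyperbolicity}.
If $\Lambda^{(1)}=\Lambda^{(2)}$ then
$\Lens_S^{(1)}=\Lens_S^{(2)}$ and $\Lens_P^{(1)}=\Lens_P^{(2)}$.
\end{Theorem}

Hansen and Uhlmann work in the classes ${\mathcal L}(L,\varepsilon)$ given by
$\lambda+2\mu,1/\mu,1/\rho\leq L$ and $|R|\leq\varepsilon\mu$.
The last inequality implies \eqref{hyperbolicity} if $\varepsilon<1$.
So we obtain their main theorem, with an $\varepsilon$ that is independent of $L$.

\begin{Corollary}[{\cite[Theorem~1.1]{HU}}]
For all $L>0$ and $0<\varepsilon<1$, two operators in
${\mathcal L}(L,\varepsilon)$ with the same Dirichlet-to-Neumann map
have the same shear lens map and the same compressional lens map.
\end{Corollary}

In the absence of caustics a result of this kind is due to
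Rachele~\cite{Rachele03}.
The proof in \cite{HU} decouples the system at the boundary, verifies a
Lopatinski condition for small $R$, constructs a microlocal parametrix,
and follows polarization sets along broken bicharacteristics.
For $R=0$ Stefanov, Uhlmann, and Vasy~\cite[Theorem~2]{SUV} found a much
shorter argument.
It uses propagation of singularities, and it starts from Rachele's theorem
\cite{Rachele00} that $\Lambda$ determines the boundary jets of the coefficients.
Equality of these jets is a hypothesis in the general scalar result of
Oksanen, Salo, Stefanov, and Uhlmann~\cite[Theorem~1.1]{OSSU}.
Uhlmann and Zhai~\cite{UZ} recover the lens maps with Gaussian beams,
after an analysis of their reflection, for $R=0$ and non-trapping metrics
with convex boundary.

The proof below needs no boundary determination, no reflected waves,
no Lopatinski condition, and no pseudo-differential calculus.
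We insert a beam of the first medium and a beam of the second medium,
both starting at $\gamma^\In$, into Green's formula.
Unless the beams meet again at $\gamma^\Out$, their Cauchy data at
$\gamma^\In$ must be orthogonal for the energy flux form on $\CC^6$.
This form has signature $(3,3)$.
It follows that the second medium carries at least as many polarizations
from $\gamma^\In$ to $\gamma^\Out$ as the first.
A shear ray carries two polarizations and a compressional ray carries one,
so their number tells which rays are present.

Most ingredients are known.
The beams are those of Ralston~\cite{Ralston}; see also \cite{KKL}, and
\cite{UZ} for elasticity.
Ceki\'c, Krupchyk, Sahoo, and Uhlmann~\cite{CKSU} pair Gaussian beams of two
metrics to obtain lens data in a scalar problem.
Ilmavirta, Salo, Schl\"uter, and Windisch~\cite{ISSW}, following \cite{OSSU},
pair evanescent waves of two elastic media for boundary determination.
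The flux form, its signature, and its orthogonality relations in a single medium
belong to the Stroh formalism, \cite{Stroh}, \cite{Shuvalov}.
Lemma~\ref{weak-is-strong} is a variant of the limit argument in
\cite[Section~6]{HU}.
What we add is the comparison of two media by a dimension count,
Corollary~\ref{count}.
From the literature we use only textbook facts: solvability of the
mixed problem, the trace theorem, and Borel's lemma.

Section~\ref{section:plane} contains the linear algebra of the flux form.
The dimension count is made in section~\ref{section:reciprocity}, and
Theorem~\ref{thm:main} is deduced from it in section~\ref{section:proof}.
The beams are constructed in section~\ref{section:lemma}.

\section{Plane Waves at the Boundary}
\label{section:plane}

Extend $\rho,\lambda,\mu,R$ smoothly to $\RR^3$, constant outside a compact set,
keeping $\rho,\lambda,\mu>0$, the symmetry of $R$, and \eqref{hyperbolicity}.
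Rays are then defined for all times.
The equation $\nabla\cdot R=0$ will not be used, and the extensions of two
operators need not be related.

The dot product on $\CC^3$ is bilinear.
For $\xi,\zeta\in\CC^3$ define a matrix $c(\xi,\zeta)$, depending on $x$, by
$$
c(\xi,\zeta)a=\lambda(\zeta\cdot a)\xi+\mu(\xi\cdot a)\zeta
   +(\mu\,\xi\cdot\zeta+R\xi\cdot\zeta)a .
$$
It is bilinear in $(\xi,\zeta)$, and $c(\xi,\zeta)^T=c(\zeta,\xi)$.
The symbol of $N$ is $i\,c(\nu,\xi)$, and the principal symbol of $P$ is
$p=\rho\tau^2\Id-c(\xi,\xi)$.
Put $q_m=\rho(\tau^2-\SP{m}{\xi}{\xi})$.
Then $q_S-q_P=(\lambda+\mu)\,\xi\cdot\xi$.
If $\xi\cdot\xi\neq0$ we have
\begin{equation}
\label{symbol}
p=q_S\pi_S+q_P\pi_P,
\qquad
\pi_P=\frac{\xi\otimes\xi}{\xi\cdot\xi},\quad \pi_S=\Id-\pi_P .
\end{equation}
The projectors $\pi_m$ have the ranks $d_S=2$ and $d_P=1$.
For real $\xi\neq0$ the symmetric matrix $c(\xi,\xi)$ has the eigenvalues
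$\rho\SP{m}{\xi}{\xi}$, so it is positive definite.

Write $\gamma\in T^*(\RR\times\partial\Omega)$ as $(t,x,\tau,\eta)$ with
$\eta\cdot\nu=0$.
The covectors above $\gamma$ have the spatial parts $\xi=\eta-z\nu$.
We call $\gamma$ \emph{regular} if $\tau\neq0$ and if the two quadratic polynomials
$z\mapsto q_m(x,\tau,\eta-z\nu)$ together have four distinct complex roots.
A double root of $q_m$ occurs only if
$\tau^2=\min_{z\in\RR}\SP{m}{\eta-z\nu}{\eta-z\nu}$.
A common root of $q_S$ and $q_P$ equals $\pm i|\eta|$, which again fixes $\tau^2$.
Thus, for given $(t,x,\eta)$, only finitely many $\tau$ are excluded.
In particular, the covectors which are regular for two given operators are dense.

The velocity of a ray of mode $m$ satisfies
$\dot x\cdot\nu=-\SP{m}{\xi}{\nu}/\tau$.
The derivative $dq_m/dz=2\rho\SP{m}{\xi}{\nu}$ has opposite signs at two
distinct real roots.
So one of them belongs to a ray which enters $\Omega$ transversally,
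and the other to a ray which leaves $\cOmega$ transversally.
For regular $\gamma$ let $z_m$ be the entering root if the roots of $q_m$ are real,
and the root with $\IM z_m>0$ if they are not.
Set $\xi_m=\eta-z_m\nu$.
Then $\xi_m\cdot\xi_m\neq0$, because $z_m$ is not a common root, and
\begin{equation}
\label{entering}
\tau\SP{m}{\xi_m}{\nu}>0\quad\text{if $z_m$ is real.}
\end{equation}
The Cauchy data of the corresponding plane waves form the space
$$
B_m(\gamma)=\big\{(a,c(\nu,\xi_m)a)\;;\;a\in\Image\pi_m(\xi_m)\big\}\subset\CC^6,
\qquad \dim B_m(\gamma)=d_m .
$$
The \emph{flux form} at $\gamma$ is the Hermitian form on $\CC^6$ given by
$$
[(a,b),(a',b')]=\tau\,(b\cdot\overline{a'}+a\cdot\overline{b'}).
$$
It has signature $(3,3)$, and it does not depend on the medium.

\begin{Lemma}
\label{flux}
Let $\gamma$ be regular.
Then $B_S\cap B_P=0$ and $[B_S,B_P]=0$.
The flux form is positive definite on $B_m$ if $z_m$ is real,
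and it vanishes on $B_m$ otherwise.
\end{Lemma}

\begin{proof}
If $(a,b)\in B_S\cap B_P$ then
$0=c(\nu,\xi_S-\xi_P)a=(z_P-z_S)\,c(\nu,\nu)a$.
Hence $a=0$ and $b=0$.

Let $X\in B_m$ and $X'\in B_l$ have first components $a$ and $a'$.
Abbreviate $\xi=\xi_m$ and $\zeta=\overline{\xi_l}$.
Then
$[X,X']=\tau\big(c(\nu,\xi)+c(\zeta,\nu)\big)a\cdot\overline{a'}$.
Bilinearity and $\xi-\zeta=(\overline{z_l}-z_m)\nu$ give
$$
(\overline{z_l}-z_m)\,[X,X']
 =\tau\big(c(\xi,\xi)-c(\zeta,\zeta)\big)a\cdot\overline{a'} .
$$
The right hand side is zero because $c(\xi,\xi)a=\rho\tau^2a$,
$c(\zeta,\zeta)\overline{a'}=\rho\tau^2\overline{a'}$, and
$c(\zeta,\zeta)$ is symmetric.
So $[X,X']=0$ unless $l=m$ and $z_m$ is real.
In that case $a\cdot\xi=0$ if $m=S$, and $a\in\CC\xi$ if $m=P$.
For both modes the definition of $c$ gives
$[X,X]=2\rho\tau\SP{m}{\xi}{\nu}|a|^2$, and we apply \eqref{entering}.
\end{proof}

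\section{Beams and Reciprocity}
\label{section:reciprocity}

Given $t_0<t_1$ we write $Q=[t_0,t_1]\times\cOmega$ and
$\Sigma=[t_0,t_1]\times\partial\Omega$.
The norm of $H^k(Q)$ is denoted by $\|\cdot\|_k$.

Each plane wave of section~\ref{section:plane} gives rise to an approximate
solution with a large frequency $n$.
It is a Gaussian beam if $z_m$ is real, and an evanescent wave otherwise.
We call it a beam in both cases.

\begin{Lemma}
\label{beams}
Let $\gamma$ be regular, with base point $y_0\in\,]t_0,t_1[\,\times\partial\Omega$,
and let $a\in\Image\pi_m(\xi_m)$.
If $z_m$ is real let $Z\subset[t_0,t_1]\times\RR^3$ be the base curve of the ray
of mode $m$ through $(y_0,\tau,\xi_m)$.
Otherwise let $Z=\{y_0\}$.
There are arbitrarily small neighbourhoods $U$ of $Z$ in $[t_0,t_1]\times\RR^3$,
and functions $\varphi\in C^\infty(U)$, $a_0,\dots,a_6\in C_c^\infty(U)^3$,
with the following properties.
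\begin{enumerate}
\item[(i)]
$\varphi(y_0)=0$, $d\varphi(y_0)=(\tau,\xi_m)$, and $a_0(y_0)=a$.
If $z_m$ is real then $d\varphi$ equals the covector of the ray
at every point of $Z$.
\item[(ii)]
$\IM\varphi\geq\kappa\dist(\cdot,Z)^2$ on $U\cap Q$, with a constant $\kappa>0$.
\item[(iii)]
$u_n=e^{in\varphi}\sum_{j=0}^6n^{-j}a_j$ satisfies
$\|u_n\|_3=O(n^3)$ and $\|Pu_n\|_1=O(n^{-4})$.
\end{enumerate}
\end{Lemma}

The construction is the usual one.
It is carried out in section~\ref{section:lemma}.

We recall the solvability of the mixed problem.
Since $c(\xi,\xi)>0$, the operator $u\mapsto-\nabla\cdot\sigma(u)$ is
strongly elliptic.
It is also formally self-adjoint.
G{\aa}rding's inequality on $H^1_0(\Omega)$ and regularity up to the boundary
for the Dirichlet problem therefore hold, \cite[Chapter~4]{McLean}.
The energy method, \cite[Chapter~3]{LM}, then gives the following.
If $F\in C^\infty(Q)^3$ vanishes near $t=t_0$, then $Pw=F$ has a unique solution
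$w\in C^\infty(Q)^3$ which vanishes on $\Sigma$ and near $t=t_0$.
The energy estimates for $w$ and $\partial_tw$, and the elliptic estimate
at fixed time, show that
\begin{equation}
\label{energy}
\|w\|_2\leq C\|F\|_1 .
\end{equation}

For the rest of this section $P^{(1)}$ and $P^{(2)}$ satisfy
\eqref{hyperbolicity} and $\Lambda^{(1)}=\Lambda^{(2)}$.
We pair a wave in one medium with a wave in the other by
$$
G(u,v)=\int_\Sigma\big(N^{(1)}u\cdot\overline{v}-u\cdot\overline{N^{(2)}v}\big).
$$

\begin{Lemma}
\label{reciprocity}
If $u,v\in C^\infty(Q)^3$, $u=0$ near $t=t_1$, and $v=0$ near $t=t_0$, then
$$
|G(u,v)|\leq C\big(\|P^{(1)}u\|_0\,\|v\|_3+\|u\|_1\,\|P^{(2)}v\|_1\big).
$$
\end{Lemma}

\begin{proof}
Solve $P^{(j)}w_j=P^{(j)}v$ as above, and put $v_j=v-w_j$.
Then $P^{(j)}v_j=0$, $v_j=v$ on $\Sigma$, and $v_j=0$ near $t=t_0$.
Equality of the Dirichlet-to-Neumann maps gives $N^{(1)}v_1=N^{(2)}v_2$ on $\Sigma$.
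Apply Green's formula for $P^{(1)}$ to $u$ and $v_1$.
There are no contributions from $t=t_0$ and $t=t_1$, so
$$
\int_QP^{(1)}u\cdot\overline{v_1}
=\int_\Sigma\big(N^{(1)}u\cdot\overline{v}-u\cdot\overline{N^{(2)}v_2}\big)
=G(u,v)+\int_\Sigma u\cdot\overline{N^{(2)}w_2}.
$$
By \eqref{energy} we have $\|v_1\|_0\leq C\|v\|_3$ and
$\|w_2\|_2\leq C\|P^{(2)}v\|_1$.
The trace theorem completes the proof.
\end{proof}

Let $\Weak_m\supset\Lens_m$ be the set of all pairs $(\gamma^\Out,\gamma^\In)$,
$t^\In<t^\Out$, which are joined by a ray of mode $m$ that stays over $\cOmega$
for $t^\In\leq t\leq t^\Out$.
Here the ray may be tangent to the boundary anywhere.

\begin{Proposition}
\label{orthogonality}
Let $m,l\in\{S,P\}$ and
$(\gamma^\Out,\gamma^\In)\in\Lens_m^{(1)}\setminus\Weak_l^{(2)}$.
Assume that $\gamma^\In$ is regular for both operators.
Then $[B_m^{(1)}(\gamma^\In),B_l^{(2)}(\gamma^\In)]=0$.
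\end{Proposition}

\begin{proof}
Let $X\in B_m^{(1)}(\gamma^\In)$ and $X'\in B_l^{(2)}(\gamma^\In)$.
Denote the base points of $\gamma^\In,\gamma^\Out$ by $y^\In,y^\Out$.
Take $t_0<t^\In$ and $t_1>t^\Out$, and apply Lemma~\ref{beams} at $\gamma^\In$
to the first components of $X$ and $X'$.
We get a beam $u_n$ for $P^{(1)}$ with phase $\varphi$ along a set $Z_1$,
and a beam $v_n$ for $P^{(2)}$ with phase $\psi$ along a set $Z_2$.
We choose $t_0$ and $t_1$ close to $t^\In$ and $t^\Out$.
Then, by transversality, $Z_1\cap\Sigma=\{y^\In,y^\Out\}$, the set $Z_1$ misses $Q$
at time $t_1$, and $Z_2$ misses $Q$ at time $t_0$.
With small supports the restrictions of $u_n$ and $v_n$ to $Q$ satisfy the
hypotheses of Lemma~\ref{reciprocity}.

Put $\Phi=(\varphi-\overline{\psi})|_\Sigma$.
We can arrange that
\begin{equation}
\label{alternative}
\text{the amplitudes of $v_n$ vanish near $y^\Out$,}
\quad\text{or}\quad d\Phi(y^\Out)\neq0 .
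\end{equation}
If $y^\Out\notin Z_2$ we take the supports small.
If $y^\Out\in Z_2$, and $Z_2$ stays in $Q$ from $y^\In$ to $y^\Out$, then
$d(\psi|_\Sigma)(y^\Out)$ is real, and it differs from $\gamma^\Out$ because
$(\gamma^\Out,\gamma^\In)\notin\Weak_l^{(2)}$.
So $d\Phi(y^\Out)\neq0$.
In the remaining case $Z_2$ is outside $Q$ at some time $t'\in\,]t^\In,t^\Out[$.
With small supports $v_n$ vanishes in $Q$ for $t$ near $t'$.
We then replace it by zero for $t>t'$, which preserves the estimates~(iii).

Lemma~\ref{reciprocity} and (iii) give $G(u_n,v_n)=O(n^{-1})$.
On the other hand,
$$
G(u_n,v_n)=in\int_\Sigma e^{in\Phi}\big(A_0+n^{-1}A_1+\cdots\big),
\qquad A_0(y^\In)=[X,X']/\tau ,
$$
with finitely many smooth $A_j$ which do not depend on $n$.
On their supports
$\IM\Phi=\IM\varphi+\IM\psi\geq\kappa\dist(\cdot,Z_1)^2$.
Split the integral with a partition of unity.
The part away from $y^\In$ and $y^\Out$ is exponentially small.
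The part near $y^\Out$ is $O(n^{-\infty})$, by \eqref{alternative},
$|e^{in\Phi}|\leq1$, and integration by parts.
Near $y^\In$ take coordinates $y\in\RR^3$ on $\Sigma$, centered at $y^\In$ and
orthonormal there.
We have $\Phi(0)=0$ and $d\Phi(0)=0$.
Since $Z_1$ is transversal to $\Sigma$, also $\IM\Phi\geq\kappa'|y|^2$
with $\kappa'>0$.
So $H=\Phi''(0)$ has positive definite imaginary part.
Rescaling $y$ by $n^{-1/2}$ we obtain, by dominated convergence,
$$
0=\lim_{n\to\infty}n^{1/2}G(u_n,v_n)
 =\frac{i}{\tau}\,[X,X']\int_{\RR^3}e^{iHy\cdot y/2}\,dy .
$$
The square of the last integral is $(2\pi)^3/\det(-iH)\neq0$.
Hence $[X,X']=0$.
\end{proof}

\begin{Corollary}
\label{count}
Let $\gamma^\In$ be regular for both operators.
Given $\gamma^\Out$, put
$$
J_1=\{m\,;\,(\gamma^\Out,\gamma^\In)\in\Lens_m^{(1)}\},
\qquad
J_2=\{l\,;\,(\gamma^\Out,\gamma^\In)\in\Weak_l^{(2)}\}.
$$
Then $\sum_{m\in J_1}d_m\leq\sum_{l\in J_2}d_l$.
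\end{Corollary}

\begin{proof}
By Lemma~\ref{flux} the flux form is positive definite on
$V_1=\bigoplus_{m\in J_1}B_m^{(1)}(\gamma^\In)$ and non-negative on
$V_2=\bigoplus_{l\notin J_2}B_l^{(2)}(\gamma^\In)$.
By Proposition~\ref{orthogonality} we have $[V_1,V_2]=0$.
Therefore $V_1\cap V_2=0$, and the form is non-negative on $V_1\oplus V_2$.
Its signature is $(3,3)$, so
\[
3\geq\dim V_1+\dim V_2=\sum_{m\in J_1}d_m+3-\sum_{l\in J_2}d_l .
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}

We begin with three facts about rays.
First, by the implicit function theorem, a lens map is the graph of a
homeomorphism between open subsets of $T^*(\RR\times\partial\Omega)$.
Call a pair $(\gamma^\Out,\gamma^\In)$ regular if $\gamma^\In$ is regular for
both operators.
It follows that the regular pairs are dense in each of the four lens maps.

Second, $\Weak_m$ is closed in the set of pairs with $\tau\neq0$ and
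$t^\In<t^\Out$.
Indeed, along a convergent sequence of pairs the initial covectors of the rays
are bounded, because $\SP{m}{\xi}{\xi}=\tau^2$.
A subsequence of the ray segments converges, and its limit is over $\cOmega$.

The third fact disposes of tangential rays.

\begin{Lemma}
\label{weak-is-strong}
Let $O$ be a relatively open subset of any one of the four lens maps.
If $O\subset\Weak_m^{(j)}$ then $O\subset\Lens_m^{(j)}$.
\end{Lemma}

\begin{proof}
All rays in this proof are those of $g_m^{(j)}$.
The set $O$ is the graph of a homeomorphism $\theta:D\to D'$ between open sets.
Above every point of $D\cup D'$ there is a ray, so
$\tau^2\geq\min_{z\in\RR}\SP{m}{\eta-z\nu}{\eta-z\nu}$ on $D\cup D'$.
As we may decrease $|\tau|$ without leaving this set, the inequality is strict.
Hence the rays above $D\cup D'$ are transversal to the boundary there.

Let $\gamma\in D$.
It remains to show that the ray from $\gamma$ to $\theta(\gamma)$ is not over
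$\partial\Omega$ at an intermediate time $t^*$.
Suppose it is.
Move its position at time $t^*$ slightly out of $\cOmega$, keep $\xi$, and
adjust $\tau$.
The resulting ray still enters $\Omega$ transversally, above a point
$\gamma'\in D$ close to $\gamma$, and $t^*$ lies between the times of $\gamma'$
and $\theta(\gamma')$.
The only other ray above $\gamma'$ leaves $\cOmega$ at once.
So $(\theta(\gamma'),\gamma')\notin\Weak_m^{(j)}$, contrary to the hypothesis.
\end{proof}

Now assume $\Lambda^{(1)}=\Lambda^{(2)}$.
At a regular pair in $\Lens_S^{(1)}$ the left hand side of the inequality in
Corollary~\ref{count} is at least $2$.
Since $d_P=1$, the pair belongs to $\Weak_S^{(2)}$.
Density and closedness give $\Lens_S^{(1)}\subset\Weak_S^{(2)}$, and
Lemma~\ref{weak-is-strong} gives $\Lens_S^{(1)}\subset\Lens_S^{(2)}$.
By symmetry,
$$
\Lens_S^{(1)}=\Lens_S^{(2)} .
$$

Next consider $O=\Lens_P^{(1)}\setminus\Weak_P^{(2)}$, which is open in
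$\Lens_P^{(1)}$.
By Corollary~\ref{count} the regular pairs in $O$ belong to $\Weak_S^{(2)}$.
Hence $O\subset\Weak_S^{(2)}$, and Lemma~\ref{weak-is-strong} shows that
$O\subset\Lens_S^{(2)}=\Lens_S^{(1)}$.
At a regular pair in $O$ we would therefore have $J_1=\{S,P\}$ and $J_2=\{S\}$,
and Corollary~\ref{count} would read $3\leq2$.
So $O$ is empty, that is, $\Lens_P^{(1)}\subset\Weak_P^{(2)}$.
Lemma~\ref{weak-is-strong} and symmetry give $\Lens_P^{(1)}=\Lens_P^{(2)}$.
\qed

\section{Proof of Lemma~\ref{beams}}
\label{section:lemma}

We write $\equiv$ for equality modulo functions which vanish to infinite order
on $Z$.
By Borel's lemma it suffices to solve such congruences for Taylor series at $Z$.
We find a phase with $q_m(x,d\varphi)\equiv0$, then solve transport
equations, and then assemble the amplitudes.

\emph{The phase for real $z_m$.}
Put $h(x,\xi)=-\sgn(\tau)\SP{m}{\xi}{\xi}^{1/2}$.
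Near the ray $(x(t),\xi(t))$ this function is holomorphic in $\xi$.
On the ray $\tau=-h$, $\dot x=h_\xi$, and $\dot\xi=-h_x$.
We solve $\partial_t\varphi+h(x,\nabla\varphi)\equiv0$ by a series
$$
\varphi\sim\xi(t)\cdot s+\tfrac12M(t)s\cdot s+\sum_{k\geq3}\varphi_k(t,s),
\qquad s=x-x(t),
$$
where $\varphi_k$ is a homogeneous polynomial of degree $k$ in $s$.
The terms of degree $0$ and $1$ in the equation vanish by Euler's identity and
Hamilton's equations.
Since $\dot x=h_\xi$, the term of degree $k$ does not involve $\varphi_{k+1}$.
In degree $2$ we get
$$
\dot M+h_{xx}+h_{x\xi}M+Mh_{\xi x}+Mh_{\xi\xi}M=0 .
$$
Let the matrices $Y,\Xi$ solve the linear Hamiltonian system
$$
\dot Y=h_{\xi x}Y+h_{\xi\xi}\Xi,\qquad
\dot\Xi=-h_{xx}Y-h_{x\xi}\Xi,
$$
with $Y(t_0)=\Id$ and $\Xi(t_0)=i\Id$.
The relations $Y^T\Xi-\Xi^TY=0$ and $Y^*\Xi-\Xi^*Y=2i\Id$ are conserved.
The second one shows that $Y$ is invertible.
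So $M=\Xi Y^{-1}$ is a symmetric solution on $[t_0,t_1]$, and
$\IM M=(YY^*)^{-1}>0$.
In degree $k\geq3$ we get a linear ordinary differential equation for $\varphi_k$
whose right hand side is known from the lower degrees.
This phase satisfies (i) and (ii).

\emph{The phase for non-real $z_m$.}
Use coordinates $(y,r)\in\RR^3\times\RR$ centered at $y_0$, where $r$ is the
signed distance from $\partial\Omega$, positive inside, and $y$ is constant along
the normals.
At $y_0$ we have $(\tau,\xi_m)=\gamma\cdot dy+z_m\,dr$.
The root $z_m$ is simple.
Near this covector, the equation $q_m(x,d\varphi)=0$ therefore takes the form
$\partial_r\varphi=z(y,r,\partial_y\varphi)$, where $z$ is smooth, and holomorphic
in its last argument.
Together with $\varphi(y,0)=\gamma\cdot y+i|y|^2$ it determines a
Taylor series at $y_0$, by recursion on the power of $r$.
For $r\geq0$,
$$
\IM\varphi=|y|^2+r\IM z_m+O(r|y|+r^2+|y|^3).
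$$
Since $\IM z_m>0$, this phase satisfies (i) and (ii).

\emph{Transport equations.}
Write $\zeta=(\tau,\xi)$ and $\partial_0=\partial_t$.
From now on symbols are evaluated at $\zeta=d\varphi$.
Consider the complex vector field
$\Field=\sum_{k=0}^3(\partial q_m/\partial\zeta_k)\,\partial_k$.
For any smooth square matrix $A$ and any smooth vector $\beta$ the congruence
\begin{equation}
\label{transport}
\Field\alpha+A\alpha\equiv\beta
\end{equation}
has a solution with $\alpha(y_0)$ prescribed.
Indeed, for real $z_m$ and in the coordinates $(t,s)$, the field $\Field$ is a
non-vanishing multiple of $\partial_t+O(|s|)\partial_s$.
So \eqref{transport} is a sequence of linear ordinary differential equations for
the homogeneous parts of $\alpha$.
For non-real $z_m$ we have $\Field r=dq_m/dz\neq0$ at $y_0$.
So \eqref{transport} determines the Taylor series of $\alpha$ from that of
$\alpha|_{r=0}$.

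\emph{The amplitudes.}
Let $l$ be the mode other than $m$.
Choose $U$ contractible and so small that
$\nabla\varphi\cdot\nabla\varphi\neq0$ and $q_l\neq0$ in $U$.
Let $E$ be a smooth $3\times d_m$ matrix on $U$ whose columns form a basis of
$\Image\pi_m$.
We have
$$
e^{-in\varphi}Pe^{in\varphi}=n^2p+nT+P,
\qquad
T=-i\sum_k\frac{\partial p}{\partial\zeta_k}\,\partial_k+T_0,
$$
with a matrix function $T_0$.
Differentiation of $\pi_m^2=\pi_m$ gives
$\pi_m(\partial\pi_m/\partial\zeta_k)\pi_m=0$.
With \eqref{symbol} this yields
$\pi_m(\partial p/\partial\zeta_k)\pi_m=(\partial q_m/\partial\zeta_k)\pi_m$.
Consequently, for some smooth matrix $A$,
\begin{equation}
\label{projected}
\pi_mT(E\alpha)=-iE(\Field\alpha+A\alpha).
\end{equation}

Put $a_{-2}=a_{-1}=0$ and $b_j=Ta_{j-1}+Pa_{j-2}$.
Suppose $\pi_mb_j\equiv0$, which is true for $j=0$.
Set
$$
a_j=E\alpha_j-q_l^{-1}\pi_lb_j .
$$
Since $p\equiv q_l\pi_l$, we have $pa_j+b_j\equiv0$ for every choice of $\alpha_j$.
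By \eqref{projected} the condition $\pi_mb_{j+1}\equiv0$ is a congruence of the
form \eqref{transport} for $\alpha_j$.
We solve it, with $E\alpha_0=a$ at $y_0$ if $j=0$, and continue up to $j=6$.
Finally we multiply the $a_j$ by a function in $C_c^\infty(U)$ which equals $1$
near $Z$.
The congruences are not affected, and
$$
Pu_n=e^{in\varphi}\Big(\sum_{j=0}^6n^{2-j}(pa_j+b_j)+n^{-5}b_7+n^{-6}Pa_6\Big).
$$
By (ii), $\dist(\cdot,Z)^{2k}|e^{in\varphi}|\leq C_kn^{-k}$ on $U\cap Q$ for
every $k$.
So the sum over $j$ contributes $O(n^{-\infty})$ in $C^1(Q)$.
The last two terms contribute $O(n^{-4})$ in $C^1(Q)$.
Since $|e^{in\varphi}|\leq1$, also $u_n=O(n^3)$ in $C^3(Q)$.
This proves (iii).
\qed

\end{document}
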